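\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Triangles in graphs with no induced $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loh, Tait, Timmons and Zhou proved that a graph with $n$ vertices, bounded
clique number and no induced $K_{2,t}$ has $O(n^{3/2})$ edges, as it would if
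$K_{2,t}$ were excluded as a subgraph. In this note, we show that triangles
behave differently: for every $t\ge3$, their maximum number has order exactly
$n^{7/4}$. The extremal graphs are built from the area and the second moment of
a triangle in a finite plane. We also determine the order of the largest second
Betti number of the associated clique complexes. Finally, for $t=2$ we answer a
question of Fl{\o}ystad and Holmsen, by showing that their upper bound on
triangle density fails by a polynomial factor when its regularity hypothesis is
relaxed.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $r\ge4$ and $t\ge2$. Excluding $K_{2,t}$ as a subgraph limits an
$n$-vertex graph to $O(n^{3/2})$ edges. Excluding it only as an induced
subgraph imposes no such limit, but Loh, Tait, Timmons and Zhou \cite{LTTZ}
showed that the bound returns once $K_r$ is also excluded. The relation between
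edges and cliques in graphs with no induced $K_{2,t}$ has been studied in
\cite{FH,GHS,Holmsen,Illingworth}, and much of this work depends on estimates
for the number of triangles. Let $T_{r,t}(n)$ denote the maximum number of
triangles in an $n$-vertex graph with no $K_r$ and no induced $K_{2,t}$.

When $K_{2,t}$ is excluded as a subgraph, the maximum number of triangles has
order $n^{3/2}$, by a result of Alon and Shikhelman \cite{AS}. In the induced
setting, the clique counts of \cite{LTTZ} give $T_{r,t}(n)=O(n^2)$. Illingworth
\cite{Illingworth} improved this to $O(n^{27/14})$, leaving the order of growth
open. We know of no lower bound in the literature beyond the order $n^{3/2}$
attained by polarity graphs. Our first aim is to close this gap for all
$t\ge3$.

\begin{thm}\label{thm:main}
Let $r\ge4$ and $t\ge3$. Then $T_{r,t}(n)=\Theta(n^{7/4})$.
\end{thm}

The substance of Theorem~\ref{thm:main} is the lower bound. One family of
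graphs serves for all $r$ and $t$:

\begin{thm}\label{thm:construction}
Let $q$ be a prime power coprime to $6$. There is a $3$-colorable graph $G_q$
with $q^4$ vertices, at most $q^6/3$ edges and at least $(q^7-q^5)/27$
triangles, in which the common neighborhood of any two nonadjacent vertices is
a union of at most two cliques. In particular, $G_q$ has no induced $K_{2,3}$.
\end{thm}

The matching upper bound is elementary, and comes from applying the edge bound
inside neighborhoods. We state it in terms of the number of edges, where it is
also sharp:

\begin{thm}\label{thm:upper}
Let $G$ be a graph with $m$ edges. Suppose that, for every $k$, each induced
subgraph of $G$ on $k$ vertices has at most $ak^{3/2}$ edges. Then $G$ has at
most $\sqrt2\,a^{4/3}m^{7/6}$ triangles.
\end{thm}

Adiprasito, Nevo and Tancer \cite{ANT} asked how large the homology of a clique
complex can be when an induced subgraph is forbidden. Since $G_q$ has far more
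triangles than edges, we obtain the following sharp estimate.

\begin{cor}\label{cor:betti}
Let $r\ge4$ and $t\ge3$. Among the $n$-vertex graphs with no $K_r$ and no
induced $K_{2,t}$, the largest second Betti number of the clique complex is
$\Theta(n^{7/4})$, over any field.
\end{cor}

\medskip

Our second aim concerns the case $t=2$, that of graphs with no induced $C_4$.
For such a graph with $n\ge3$ vertices, $m\ge1$ edges, $T$ triangles and clique
number $\omega$, write
\[
\varepsilon=m\Big/\binom n2,\qquad \tau=T\Big/\binom n3,\qquad
\kappa=\omega/n.
\]
Using Boij--S\"oderberg theory, Fl{\o}ystad and Holmsen \cite[Theorem 2]{FH}
proved that
\begin{equation}\label{eq:FH}
\tau\le\frac{(3-\kappa^2)\,\kappa\,\varepsilon}{1+2\kappa-\kappa^2},
\end{equation}
provided that the clique complex is $2$-Leray. Equivalently, the
Stanley--Reisner ring of the clique complex is required to have regularity at
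most $2$. The principal question of their paper \cite[Question 4]{FH} is
whether \eqref{eq:FH} holds without this hypothesis.

The right side of \eqref{eq:FH} lies between $\kappa\varepsilon$ and
$3\kappa\varepsilon$. Thus \eqref{eq:FH} implies that $T<\omega m$, and is
equivalent to this inequality up to a constant factor. We answer the question
in the negative, already for regularity $3$:

\begin{thm}\label{thm:FH}
There are absolute constants $c,C>0$ with the following property. If positive
integers $n,m,\omega$ satisfy $\omega\ge3$ and
$C\omega^2\le m\le c\,\omega^{1/2}n^{3/2}$, then there is a graph with $n$
vertices, $m$ edges, clique number $\omega$ and no induced $C_4$, whose clique
complex is $3$-Leray, and for which
\[
T\ge c\min\{\omega^{5/7}m^{8/7},\ \omega^{7/5}n^{8/5}\}.
\]
On the other hand, $T\le\sqrt2\,\omega^{2/3}m^{7/6}$ for every graph with no
induced $C_4$.
\end{thm}

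Every graph with no induced $C_4$ has $m\le\omega^{1/2}n^{3/2}$, so the upper
limit on $m$ costs only a constant factor. We shall see in
Corollary~\ref{cor:ratio} that the largest possible value of $T/(\omega m)$
lies between two fixed powers of $m/\omega^2$. Hence \eqref{eq:FH} survives up
to a constant factor only when $m=O(\omega^2)$. We do not determine the exact
exponent for $t=2$: our results place $T_{r,2}(n)$ between the orders $n^{8/5}$
and $n^{7/4}$.

\medskip

The rest of the note is arranged as follows. Section~\ref{sec:notation} fixes
terminology and recalls the edge bounds that we need. Section~\ref{sec:upper}
contains the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:area} we
construct the graphs $G_q$, and deduce Theorem~\ref{thm:main} and
Corollary~\ref{cor:betti}. Section~\ref{sec:leray} uses a different
construction to prove Theorem~\ref{thm:FH}.

\section{Notation and terminology}\label{sec:notation}

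\subsection{Graphs and clique complexes}

All graphs are finite and simple. We write $e(G)$ for the number of edges of
$G$, $T(G)$ for the number of triangles, and $\omega(G)$ for the clique number.
A graph has an induced $K_{2,t}$ exactly when some two nonadjacent vertices
have $t$ pairwise nonadjacent common neighbors.

The \emph{clique complex} $X(G)$ is the simplicial complex whose faces are the
cliques of $G$. Homology is taken over a fixed but arbitrary field. A complex
is \emph{$d$-Leray} if all of its induced subcomplexes have zero reduced
homology in dimensions $d$ and higher. By Hochster's formula
\cite[Corollary 5.12]{MS}, this says that its Stanley--Reisner ring has
Castelnuovo--Mumford regularity at most $d$. A complex of dimension less than
$d$ is $d$-Leray, and for $d\ge1$ so is a disjoint union of $d$-Leray
complexes.

\subsection{Blow-ups}

The \emph{blow-up} $G[k]$ is obtained by replacing each vertex of $G$ with a
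clique on $k$ vertices, and joining two of these cliques completely when the
original vertices are adjacent. Clearly $\omega(G[k])=k\,\omega(G)$ and
$T(G[k])\ge k^3\,T(G)$.

\begin{lem}\label{lem:blowup}
If $G$ has no induced $C_4$, then neither does $G[k]$. If $X(G)$ is $d$-Leray,
then so is $X(G[k])$.
\end{lem}

\begin{proof}
Two vertices replacing the same vertex of $G$ have the same closed
neighborhood, so they cannot both lie on an induced $C_4$. If both lie in an
induced subcomplex, then the link of one is a cone with apex the other, and
deleting it preserves the homotopy type.
\end{proof}

\subsection{Edge bounds}

The next lemma is a special case of a theorem in \cite{LTTZ}. We include the
short argument.

\begin{lem}\label{lem:edges}
There is a constant $a=a(r,t)$ such that every $n$-vertex graph with no $K_r$
and no induced $K_{2,t}$ has at most $an^{3/2}$ edges.
\end{lem}

\begin{proof}
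Two nonadjacent vertices have fewer than $R$ common neighbors, where $R$ is the
Ramsey number $R(r,t)$. Thus there are at most $Rn^2/2$ induced paths on three
vertices. By Tur\'an's theorem, a vertex of degree $d$ is the center of at least
$d^2/(2(r-1))-d/2$ such paths. Hence $\sum_v(\deg v)^2\le(r-1)(R+1)n^2$, and
the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $t=2$ we need the dependence on the clique number. Sharpening a result of
Gy\'arf\'as, Hubenko and Solymosi \cite{GHS}, Holmsen proved:

\begin{thm}[\cite{Holmsen}]\label{thm:holmsen}
A graph with $n$ vertices, $\varepsilon\binom n2$ edges and no induced $C_4$
has a clique on at least $(1-\sqrt{1-\varepsilon})^2n$ vertices.
\end{thm}

As $1-\sqrt{1-\varepsilon}\ge\varepsilon/2$, it follows that such a graph
satisfies
\begin{equation}\label{eq:C4edges}
e(G)\le\omega(G)^{1/2}n^{3/2}.
\end{equation}

\section{A neighborhood bound on triangles}\label{sec:upper}

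This section establishes the upper bounds. The idea is to count each triangle
as an edge in the neighborhood of one of its vertices, after ordering the
vertices so that the neighborhoods involved are small. A similar passage to
neighborhoods is used by Fox, Roughgarden, Seshadhri, Wei and Wein
\cite{FRSWW} to count maximal cliques.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $m\ge1$. Delete the vertices of $G$ one at a time, always
choosing a vertex of minimum degree in what remains. Let $d_v$ be the degree of
$v$ when it is deleted, so that $\sum_vd_v=m$, and let $D=\max_vd_v$.

At some stage the remaining graph has minimum degree $D$. If it has $k$
vertices, then $kD/2\le ak^{3/2}$, so $k\ge D^2/(4a^2)$. Therefore
$m\ge kD/2\ge D^3/(8a^2)$, that is, $D\le2a^{2/3}m^{1/3}$.

A triangle whose first deleted vertex is $v$ corresponds to an edge among the
$d_v$ neighbors of $v$ that remain at that time. Consequently
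\[
T(G)\le\sum_v a\,d_v^{3/2}\le aD^{1/2}m\le\sqrt2\,a^{4/3}m^{7/6}.\qedhere
\]
\end{proof}

The hypotheses of Lemma~\ref{lem:edges} and of \eqref{eq:C4edges} pass to
induced subgraphs, so we obtain:

\begin{cor}\label{cor:upper}
For all $r\ge4$ and $t\ge2$ we have $T_{r,t}(n)=O(n^{7/4})$. If $G$ has no
induced $C_4$, then $T(G)\le\sqrt2\,\omega(G)^{2/3}e(G)^{7/6}$.
\end{cor}

\section{Triangles and areas}\label{sec:area}

We now construct the graphs of Theorem~\ref{thm:construction}. Like many
extremal graphs, they are defined by a triangular system of equations over a
finite field (see \cite{LW} for this format). With $q^4$ vertices and two
equations for adjacency, one expects degrees of order $q^2$, and a bounded
number of common neighbors for each pair of vertices. We shall choose the
equations so that, when a triangle is being closed, the second follows from the
first. Adjacent vertices then have $q$ common neighbors, and the work lies in
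showing that no nonadjacent pair benefits in the same way.

Let $\F$ be a field of order $q$ coprime to $6$, and let $V=\F^2$. Fix a
nonsquare $\nu\in\F$, and for $x,y\in V$ put
\[
[x,y]=x_1y_2-x_2y_1,\qquad \ip xy=x_1y_1-\nu x_2y_2 .
\]
The choice of $\nu$ ensures that $\ip dd\ne0$ for all $d\ne0$. We further set
\begin{align*}
A(x,y,z)&=[x,y]+[y,z]+[z,x]=[y-x,z-x],\\
B(x,y)&=\ip xx+\ip xy+\ip yy,\\
M(x,y,z)&=\ip xx+\ip yy+\ip zz+\ip xy+\ip yz+\ip zx .
\end{align*}
Over the reals, $A$ would be twice the signed area of the triangle $xyz$, and
$M/6$ the mean of $\ip pp$ over its points $p$. Define
$\gamma=(f,g)\colon V\times V\to\F^2$ by
\[
f(x,y)=[x,y]-1,\qquad g(x,y)=[x,y]\,B(x,y)-3\ip x{x+y}.
\]
The construction rests on the following form of Green's formula.

\begin{lem}\label{lem:green}
For all $x,y,z\in V$,
\[
\gamma(x,y)+\gamma(y,z)+\gamma(z,x)=\bigl(A(x,y,z)-3\bigr)\cdot
\bigl(1,\,M(x,y,z)\bigr).
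\]
\end{lem}

\begin{proof}
The first coordinate is clear. For the second, we sum over the three cyclic
shifts of $(x,y,z)$. We have $\sum\ip x{x+y}=M$ and
$B(x,y)=M-\ip z{x+y+z}$. Any three vectors in a plane satisfy
$\sum[x,y]\,z=0$. Hence $\sum[x,y]B(x,y)=AM$, and $\sum g(x,y)=AM-3M$.
\end{proof}

\begin{defn}
The graph $\widetilde G_q$ has vertex set $\Z/3\times V\times\F^2$. We call the
three coordinates of a vertex its \emph{level}, \emph{position} and
\emph{height}. For all $i,x,y,\eta$, there is an edge joining
\[
(i,x,\eta)\quad\text{and}\quad\bigl(i+1,\,y,\,\eta+\gamma(x,y)\bigr),
\]
and there are no other edges.
\end{defn}

Thus a vertex has exactly one neighbor at each position on each of the two
other levels. By Lemma~\ref{lem:green}, a path on three vertices whose
positions are $x,y,z$ on levels $i,i+1,i+2$ closes to a triangle if and only if
$A(x,y,z)=3$.

We examine common neighborhoods in two lemmas, beginning with vertices on
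different levels.

\begin{lem}\label{lem:different}
Two nonadjacent vertices of $\widetilde G_q$ with different levels and
different positions have at most two common neighbors.
\end{lem}

\begin{proof}
Write the vertices as $(i,x,\eta)$ and $(i+1,y,\eta')$, and put
$(\alpha,\beta)=\gamma(x,y)+\eta-\eta'$. As they are not adjacent,
$(\alpha,\beta)\ne(0,0)$. A common neighbor lies on level $i+2$ and is
determined by its position $z$, which must satisfy
$\gamma(y,z)+\gamma(z,x)=\eta-\eta'$. By Lemma~\ref{lem:green}, this reads
\[
A(x,y,z)-3=\alpha,\qquad \alpha\,M(x,y,z)=\beta .
\]
There is no solution if $\alpha=0$. Otherwise, the first equation confines $z$
to a line $z_0+\mu(y-x)$, where $\mu\in\F$. On this line $M(x,y,z)$ is a
quadratic polynomial in $\mu$ with leading coefficient $\ip{y-x}{y-x}\ne0$, so
the second equation has at most two solutions.
\end{proof}

Two vertices on the same level may have four common neighbors, but in that case
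these are matched by edges:

\begin{lem}\label{lem:same}
The common neighborhood of two distinct vertices on the same level of
$\widetilde G_q$ is a union of at most two cliques.
\end{lem}

\begin{proof}
Let $u=(i,x,\eta)$ and $u'=(i,x',\eta')$. Put $d=x'-x$ and
$(\alpha,\beta)=\eta-\eta'$. If $d=0$, then $\eta\ne\eta'$ and there are no
common neighbors, so we assume $d\ne0$. Consider the line
\[
L=\{y\in V: [d,y]=\alpha\},
\]
which has direction $d$, and the functions
\[
P(y)=g(x',y)-g(x,y),\qquad Q(z)=g(z,x)-g(z,x').
\]
By the definition of the edges, the common neighbors on level $i+1$ correspond
to the positions $y\in L$ with $P(y)=\beta$. Those on level $i-1$ correspond to
the positions $z\in L$ with $Q(z)=\beta$.

On $L$ we have $[x',y]=[x,y]+\alpha$. Moreover, both $B(x',y)-B(x,y)$ and
$\ip{x'}{x'+y}-\ip x{x+y}$ are equal to $\ip d{x+x'+y}$. It follows that, for
$y\in L$,
\begin{align}
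P(y)&=\alpha\,B(x',y)+\bigl([x,y]-3\bigr)\ip d{x+x'+y},\label{eq:P}\\
Q(y)&=P(y)+3\ip d{x+x'+2y}.\label{eq:Q}
\end{align}
Parametrize $L$ as $y=y_0+\mu d$, and let $\delta=\alpha-[d,x]$, so that
$\delta=[d,y-x]$ for every $y\in L$. By \eqref{eq:P}, $P$ is a polynomial of
degree at most $2$ in $\mu$, and the coefficient of $\mu^2$ is
\[
\bigl(\alpha+[x,d]\bigr)\ip dd=\delta\ip dd .
\]

\smallskip
\emph{Case 1: $\delta=0$.} Here $x\in L$, and we take $y_0=x$. Then
$[x,y]=-\alpha\mu$, and the coefficient of $\mu$ in \eqref{eq:P} is
\[
\alpha\ip d{x'+2x}-\alpha\ip d{2x+x'}-3\ip dd=-3\ip dd .
\]
By \eqref{eq:Q}, the coefficient of $\mu$ in $Q$ is $3\ip dd$. So $P$ and $Q$
both have degree exactly $1$, and $u,u'$ have just two common neighbors, one on
each of the other levels.

\smallskip
\emph{Case 2: $\delta\ne0$.} Now $P$ has degree exactly $2$, so there are at
most two common neighbors on level $i+1$. Let $w'$ be a common neighbor on
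level $i-1$, with position $z\in L$. Let $w$ be the neighbor of $w'$ on level
$i+1$ with position $y=z+(3/\delta)d$. Then $y\in L$, and
\[
A(x,y,z)=[y-x,z-y]=\frac3\delta\,[d,y-x]=3 .
\]
Since $[d,y-x']=[d,y-x]$, we also have $A(x',y,z)=3$. By
Lemma~\ref{lem:green}, $w$ is adjacent to both $u$ and $u'$.

Thus every common neighbor $w'$ on level $i-1$ is adjacent to a common neighbor
$w$ on level $i+1$. Distinct choices of $w'$ have distinct positions, and so
give distinct vertices $w$. The common neighborhood is therefore covered by at
most two sets, each a single vertex or an edge.
\end{proof}

The lemmas leave out pairs with different levels and the same position. We
remove these by allowing only one level at each position.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
There are $q^3(q^2-1)$ ordered triples $(x,y,z)$ with $A(x,y,z)=3$: we may
choose $x\ne y$ freely, and $z$ then ranges over a line. The entries of such a
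triple are distinct. By averaging, there is a map $\chi\colon V\to\Z/3$ for
which at least $q^3(q^2-1)/27$ of these triples have
$(\chi(x),\chi(y),\chi(z))=(0,1,2)$.

Let $G_q$ be the subgraph of $\widetilde G_q$ induced on the $q^4$ vertices
$(\chi(x),x,\eta)$. The levels give a proper $3$-coloring. Each of the triples
just counted yields $q^2$ triangles, one for each height of the first vertex,
so $T(G_q)\ge(q^7-q^5)/27$. At most $q^4/3$ unordered pairs of positions are
assigned different levels, and each such pair yields $q^2$ edges. Finally,
vertices of $G_q$ on different levels have different positions, so
Lemmas~\ref{lem:different} and~\ref{lem:same} cover all nonadjacent pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:betti}]
The upper bounds follow from Corollary~\ref{cor:upper}, since the second Betti
number of $X(G)$ is at most $T(G)$.

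For large $n$, Bertrand's postulate gives a prime $q\ge5$ with
$n^{1/4}/2\le q\le n^{1/4}$. Let $G$ consist of $G_q$ and $n-q^4$ isolated
vertices. Then $G$ has no $K_4$ and no induced $K_{2,3}$, hence no $K_r$ and no
induced $K_{2,t}$, and $T(G)=\Omega(n^{7/4})$. As $X(G)$ is $2$-dimensional,
its second Betti number is at least $T(G)-e(G)$, which is also
$\Omega(n^{7/4})$.
\end{proof}

\begin{rem}
The same proof gives Theorem~\ref{thm:main} with $K_r$ replaced by any fixed
graph $H$ that is not $3$-colorable. It also applies when $H$ contains the
wheel $K_{1,2,2}$. Indeed, the neighborhood of a vertex with position $x$ is a
bipartite graph in which positions $y$ and $z$ are adjacent when
$[y-x,z-x]=3$. Two distinct values of $y$ admit at most one common $z$, so this
graph contains no $4$-cycle.
\end{rem}

\begin{rem}
A graph is \emph{$c$-closed} \cite{FRSWW} if any two vertices with at least $c$
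common neighbors are adjacent. The graph $G_q$ is $5$-closed, and each of its
triangles is a maximal clique. So $5$-closed graphs can have $\Omega(n^{7/4})$
maximal cliques, whereas the examples in \cite{FRSWW} have order $n^{3/2}$ for
fixed $c$.
\end{rem}

\section{Triangle density without the Leray condition}\label{sec:leray}

We turn to Theorem~\ref{thm:FH}. The graphs of the last section do not help
here, because the quadratic $P$ can take a value twice. We therefore use one
more coordinate, and begin by proving:

\begin{prop}\label{prop:gamma}
For every odd prime power $q$ there is a $3$-colorable graph $\Gamma_q$ with no
induced $C_4$ that has $3q^5$ vertices, $3q^7$ edges and $q^8$ triangles.
\end{prop}

\begin{rem}
Finite flag $2$-complexes with no induced $C_4$, in which every edge lies in
many triangles, are known from geometric group theory, notably from the work of
Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. Any sufficiently thick one
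already violates \eqref{eq:FH}. What we need for Theorem~\ref{thm:FH} is an
example that is small relative to its thickness. Our equations are modeled on
coset complexes of unipotent groups of type $\tilde A_2$, such as those of
Kaufman and Oppenheim \cite{KO}, and the last step of the proof adapts the
retractions used in \cite{JS}.
\end{rem}

Let $\F$ have odd order $q$. Set $(\lambda_0,\lambda_1,\lambda_2)=(1,1,-2)$,
with indices read modulo $3$. For $p=(x,a,b)$ and $p'=(x',a',b')$ in $\F^3$,
define $\theta_i(p,p')\in\F^2$ by
\[
\theta_i(p,p')=\Bigl(\lambda_i\,bx'+\lambda_{i-1}\,xa',\ \
b(a'-a)+(x'-x)(xa'-x'b)\Bigr).
\]

\begin{defn}
The graph $\Gamma_q$ has vertex set $\Z/3\times\F^3\times\F^2$, and we again
speak of levels, positions and heights. Its edges join $(i,p,\eta)$ to
$(i+1,p',\eta')$ whenever
\[
a+b'=xx'\qquad\text{and}\qquad\eta'=\eta+\theta_i(p,p').
\]
\end{defn}

The next lemma plays the role of Lemma~\ref{lem:green}.

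\begin{lem}\label{lem:close}
Let $p_i=(x_i,a_i,b_i)$ for $i\in\Z/3$. If $a_i+b_{i+1}=x_ix_{i+1}$ for all
$i$, then $\sum_i\theta_i(p_i,p_{i+1})=(0,0)$.
\end{lem}

\begin{proof}
After reindexing, the first coordinate of the sum is
\[
\sum_i\lambda_ix_{i+1}(b_i+a_{i-1})=x_0x_1x_2\sum_i\lambda_i=0 .
\]
For the second coordinate, we expand
\begin{align*}
b_ia_{i+1}&=(x_{i-1}x_i-a_{i-1})(x_{i+1}x_{i-1}-b_{i-1})\\
&=x_{i-1}^2(a_i+b_{i+1})-x_{i-1}x_ib_{i-1}-x_{i+1}x_{i-1}a_{i-1}
+a_{i-1}b_{i-1}.
\end{align*}
Summing over $i$ and reindexing each term gives
\[
\sum_ib_ia_{i+1}=\sum_i\bigl(x_i^2a_{i+1}+x_{i+1}^2b_i-x_ix_{i+1}b_i
-x_ix_{i+1}a_{i+1}+a_ib_i\bigr).
\]
The $i$th summand on the right is
$a_ib_i-(x_{i+1}-x_i)(x_ia_{i+1}-x_{i+1}b_i)$, so the second coordinate also
vanishes.
\end{proof}

\begin{lem}\label{lem:twolevel}
No $4$-cycle of $\Gamma_q$ is contained in two levels.
\end{lem}

\begin{proof}
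Suppose that distinct vertices $v_1,v_2$ on level $i$ are both adjacent to
distinct vertices $w_1,w_2$ on level $i+1$. Let $(x_j,a_j,b_j)$ be the position
of $v_j$, and $(x_j',a_j',b_j')$ that of $w_j$. Two distinct vertices on one
level with a common neighbor must have distinct positions. Write
$\Delta x=x_1-x_2$, and similarly for the other coordinates. Taking the
alternating sum of the edge equations around the cycle, we get
\begin{equation}\label{eq:alt}
\Delta x\,\Delta x'=0,\qquad
\lambda_i\,\Delta b\,\Delta x'+\lambda_{i-1}\,\Delta x\,\Delta a'=0 .
\end{equation}

If $\Delta x=0$, then the equations $a+b'=xx'$ give $\Delta a=0$. Hence
$\Delta b\ne0$, and \eqref{eq:alt} gives $\Delta x'=0$. If $\Delta x'=0$, then
in the same way $\Delta b'=0$ and $\Delta a'\ne0$, so $\Delta x=0$. By the
first equation of \eqref{eq:alt} one of these cases occurs, and therefore both
do.

Thus $x$, $x'$ and $a$ are constant around the cycle, while $\Delta b$ and
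$\Delta a'$ are nonzero. The alternating sum of the second coordinate of
$\theta_i$ is then $\Delta b\,\Delta a'\ne0$. This is a contradiction, as the
heights force that sum to vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
A vertex has $q^2$ neighbors on the next level, one for each choice of $x'$ and
$a'$. Given an edge, choose the $x$-coordinate of a vertex on the third level.
The rest of its position is determined by the two equations of the form
$a+b'=xx'$, and by Lemma~\ref{lem:close} exactly one height completes a
triangle. So every edge lies in $q$ triangles, and the three counts follow.

Now consider a $4$-cycle $v\,w\,v'\,u$. As there are only three levels, we may
assume that the opposite vertices $v,v'$ lie on the same level $i$. By
Lemma~\ref{lem:twolevel}, we may also assume that $w$ is on level $i+1$ and $u$
is on level $i-1$. There is a unique neighbor $w^*$ of $u$ on level $i+1$ with
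the same $x$- and $b$-coordinates as $w$.

The equation $a+b'=xx'$ for the pair $v,w^*$ is the same as for the pair $v,w$.
Hence the positions of $v,w^*,u$ satisfy the hypothesis of
Lemma~\ref{lem:close}, and since $w^*u$ and $uv$ are edges, so is $vw^*$.
Likewise $v'w^*$ is an edge. Lemma~\ref{lem:twolevel} now forces $w=w^*$, so
$wu$ is a chord of the cycle.
\end{proof}

\begin{example}
The graph $\Gamma_q$ has clique number $3$, so $T/(\omega m)=q/9$. Since
\eqref{eq:FH} implies $T<\omega m$, it fails for $\Gamma_q$ whenever $q\ge9$.
The clique complex of $\Gamma_q$ is $2$-dimensional, and hence $3$-Leray.
Adding isolated vertices to these graphs also shows that
$T_{r,2}(n)=\Omega(n^{8/5})$.
\end{example}

It remains to adjust the number of vertices, the number of edges and the clique
number.

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
The upper bound is Corollary~\ref{cor:upper}. For the construction, let
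$k=\lfloor\omega/3\rfloor\ge\omega/5$, and put
\[
s=\min\bigl\{(n/4\omega)^{1/5},\ (m/\omega^2)^{1/7}\bigr\}.
\]
We take $c\le1/410$. The hypothesis gives $m/\omega^2\ge C$ and
$n/\omega\ge C^{2/3}$, so we may choose $C$ to ensure that $s\ge6$. Our graph
will be a disjoint union of four pieces, each with at most $n/4$ vertices,
together with enough isolated vertices to make $n$ in all.

The first piece is $K_\omega$, which has at most $m/2$ edges. The second is
$\Gamma_q[k]$, for an odd prime $q$ with $s/2\le q\le s$. It has $3kq^5\le n/4$
vertices, at most $4k^2q^7\le m/2$ edges, and at least
\[
k^3q^8\ge5^{-3}2^{-8}\,\omega^3s^8
\]
triangles. After decreasing $c$ if necessary, this is at least the number
required.

Let $m'\ge0$ be the number of edges still to be supplied. Choose a prime $\ell$
with $\frac12(n/8k)^{1/2}\le\ell\le(n/8k)^{1/2}$, and let $\Pi$ be the
incidence graph of the points and nonvertical lines of $\F_\ell^2$. It is
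bipartite, with $2\ell^2$ vertices, $\ell^3$ edges and no $4$-cycle. Thus
$\Pi[k]$ has at most $n/4$ vertices, and its number of edges is at least
\[
k^2\ell^3\ge\omega^{1/2}n^{3/2}/410\ge m' .
\]
For the third piece, delete vertices from $\Pi[k]$ one at a time until at most
$m'$ edges remain. Each deletion removes at most $n/4-1$ edges, so the
shortfall can be made up by a star on at most $n/4$ vertices. This star is the
fourth piece.

The resulting graph has exactly $m$ edges and clique number $\omega$. By
Lemma~\ref{lem:blowup}, it has no induced $C_4$ and its clique complex is
$3$-Leray.
\end{proof}

We end by restating the theorem as a measure of the failure of \eqref{eq:FH}.

\begin{cor}\label{cor:ratio}
Let $n,m,\omega$ be as in Theorem~\ref{thm:FH}, and let $\rho=m/\omega^2$.
Among the graphs with these parameters and no induced $C_4$, the maximum of
$T/(\omega m)$ lies between $c\rho^{1/15}$ and $\sqrt2\,\rho^{1/6}$. If
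$m\le\omega^{3/5}n^{7/5}$, then it is at least $c\rho^{1/7}$.
\end{cor}

\begin{proof}
We have $\omega m=\omega^3\rho$. The bounds of Theorem~\ref{thm:FH} are
$c\,\omega^3\min\{\rho^{8/7},(n/\omega)^{8/5}\}$ from below and
$\sqrt2\,\omega^3\rho^{7/6}$ from above. The range of $m$ gives $\rho\ge1$ and
$n/\omega\ge\rho^{2/3}$, and the additional assumption gives
$n/\omega\ge\rho^{5/7}$.
\end{proof}

\end{document}
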